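\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx,tikz,hyperref}
\usepackage[margin=1.25in]{geometry}

\DeclareRobustCommand{\cev}[1]{\reflectbox{\ensuremath{\vec{\reflectbox{\ensuremath{#1}}}}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BA}{\mathbf{BA}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universal bounds for asymmetric ballistic annihilation]{A short proof of the universal bounds for asymmetric ballistic annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three-velocity ballistic annihilation, particles on the line move left, move right or stand still, and are destroyed when they meet. Junge and Lyu proved that the density $p$ of stationary particles needed for survival lies between explicit bounds, valid for all speeds and spacings. In particular, none survive when $p\le 1/5$. We give a short proof based on one quantity: the sum over $n$ of the probability that $n$ consecutive particles annihilate completely. This sum is at most $1/p$, equals $1/p$ when stationary particles survive, and satisfies an identity obtained by appending one particle. Both bounds follow in a few lines. We also prove the conjectured converse of Junge and Lyu's criterion for extinction, and recover their continuity theorem.
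\end{abstract}

\maketitle

\section{Introduction}

In \emph{ballistic annihilation}, particles are set out on the real line with independent gaps of law $\mu$ on $(0,\infty)$. They receive independent velocities and travel at those velocities until they meet, and every particle involved in a collision is removed. Elskens and Frisch \cite{EF} studied the model with two velocities. With three, physicists predicted a phase transition for the survival of the middle species \cite{DRFP,KRL}.

After an affine change of velocities, any three-velocity system has velocity law
\[
\ell\,\delta_{-v}+p\,\delta_0+r\,\delta_1,\qquad \ell=(1-\lambda)(1-p),\quad r=\lambda(1-p),
\]
where $v>0$ and $p,\lambda\in(0,1)$. The three species are called \emph{left particles}, \emph{blockades} and \emph{right particles}. Place one particle at the origin. Let $\cev\tau$ be the first time the origin is visited when only the particles in $(0,\infty)$ are present, and let $\vec\tau$ be the same time for $(-\infty,0)$. These times are independent. With
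\[
\cev q=\P(\cev\tau<\infty),\qquad \vec q=\P(\vec\tau<\infty),
\]
a given blockade survives with probability $\theta=\theta(p,\lambda,v)=(1-\vec q\,)(1-\cev q\,)$. The system \emph{fixates} if $\theta>0$ and \emph{fluctuates} otherwise. Monotonicity in $p$ is not known in general, so one considers
\[
p_c^-(\lambda,v)=\inf\{p:\theta>0\}\ \le\ p_c^+(\lambda,v)=\sup\{p:\theta=0\}.
\]

In the symmetric case $\lambda=1/2$, $v=1$, the first nontrivial upper bounds are due to Sidoravicius and Tournier \cite{ST} and Dygert et al.\ \cite{DKJ}, and the first positive lower bound to Haslegrave \cite{Has}. Haslegrave, Sidoravicius and Tournier \cite{HST} then proved that $p_c^\pm=1/4$ for atomless $\mu$. They condition on the first particle to get an equation for $\cev q$. This equation always has the root $1$, and a separate argument is needed to exclude that root for $p>1/4$. Work on coalescing and clustered variants follows the same plan \cite{BJL,JORR}.

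Junge and Lyu \cite{JL} treated the asymmetric case. Their lower bound on $p_c^-$ comes from a system of three equations, derived by mass transport, in which the survival probabilities of moving particles are extra unknowns. Their upper bound on $p_c^+$ has a different proof, by superadditivity and comparison with a random walk. (For Poisson spacings this bound also follows from the closing remarks of \cite{ST}.) Here we obtain both bounds from a single formula, which holds in both phases.

\subsection{Statements of results}

Since $\vec q\ge r>0$ and $\cev q\ge \ell>0$, we may condition on $H=\{\vec\tau,\cev\tau<\infty\}$ and set
\[
\vec\alpha=\P(\vec\tau\le\cev\tau\mid H),\qquad
\cev\alpha=\P(\cev\tau\le\vec\tau\mid H),\qquad
\hat\alpha=\P(\vec\tau=\cev\tau\mid H).
\]
Then $\vec\alpha+\cev\alpha=1+\hat\alpha$, and $\hat\alpha=0$ when $\mu$ is atomless. All results below hold for arbitrary $\mu$ and $v$.

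\begin{theorem}\label{thm:F}
We have $\theta(p,\lambda,v)=0$ if and only if
\begin{equation}\label{eq:F}
p\le F(p,\lambda,v):=\max\left\{
\frac{\lambda(2+\hat\alpha)-\vec\alpha}{\lambda(2+\hat\alpha)+1+\cev\alpha-\vec\alpha},\
\frac{(1-\lambda)(2+\hat\alpha)-\cev\alpha}{(1-\lambda)(2+\hat\alpha)+1+\vec\alpha-\cev\alpha}\right\}.
\end{equation}
\end{theorem}

The ``if'' part is \cite[Theorem 1]{JL}, with a misprint corrected (see Remark~\ref{rem:misprint}). The ``only if'' part was conjectured there. Since $F$ depends on $p$, the theorem does not show that $p_c^-=p_c^+$, and we do not settle that question.

Next come the universal bounds, \cite[Theorem 2]{JL}.

\begin{theorem}\label{thm:bounds}
For all $\lambda\in(0,1)$,
\[
\max\left(\frac{1-2\lambda}{2-2\lambda},\ \frac15,\ \frac{2\lambda-1}{2\lambda}\right)
\le p_c^-(\lambda,v)\le p_c^+(\lambda,v)\le
\max\left(\frac{1-\lambda}{2-\lambda},\ \frac{\lambda}{1+\lambda}\right),
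\]
and $\theta=0$ whenever $p\le1/5$. If $\mu$ is atomless, both statements hold with $1/4$ in place of $1/5$.
\end{theorem}

Last is the continuity theorem, \cite[Theorem 3]{JL}. Let $\vec\beta$ be the probability that a given particle is a right particle and survives, and define $\cev\beta$ likewise for left particles.

\begin{theorem}\label{thm:cont}
Fix $\mu$ and $v$. Then $\theta$, $\vec\beta$, $\cev\beta$ and $\vec q\,\cev q\,\hat\alpha$ are continuous functions of $(p,\lambda)\in(0,1)^2$. The functions $\vec q$, $\cev q$, $\vec\alpha$, $\cev\alpha$ and $\hat\alpha$ are continuous at every point where $\theta>0$.
\end{theorem}

\subsection{Notation}\label{sec:notation}

The particle $\bullet_i$, $i\in\mathbb Z$, starts at $x_i$, where $x_0=0$ and $x_i<x_{i+1}$. A \emph{block} $[a,b]$ is the set of particles with indices from $a$ to $b$, and $\BA[a,b]$ is the process run with these particles only. Infinite blocks are allowed. Which particles survive in $\BA[a,b]$ depends only on the velocities and gaps inside the block. Such events are therefore independent for disjoint blocks, and their probabilities are invariant under shifts of the indices.

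A finite block is \emph{void} if no particle survives when it is run alone. The empty block is void. Put
\[
z_n=\P([1,n]\text{ is void}),\qquad z=\sum_{n\ge0}z_n\ \ge\ z_0=1 .
\]
We call $[a,b]$ a \emph{left passage} if $[a,b-1]$ is void and $\bullet_b$ is a left particle that survives in $\BA[a,b]$. We call it a \emph{right passage} if $[a+1,b]$ is void and $\bullet_a$ is a right particle that survives in $\BA[a,b]$.

We use three immediate properties of the dynamics.
\begin{itemize}
\item[(P1)] Living particles keep their order. Adjacent blocks evolve as if run separately until a particle of one meets a particle of another.
\item[(P2)] A particle that leaves the interval $[x_a,x_b]$ in $\BA[a,b]$ survives there. So the particles of a void block stay in its interval.
\item[(P3)] A moving particle is never caught from behind. So the fate of a left particle does not depend on the particles to its right, nor that of a right particle on those to its left.
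\end{itemize}
By the \emph{mirror image} of a statement we mean the one obtained by exchanging left and right, and hence $\ell$ and $r$. No argument below uses the values of the two speeds, so each one also proves its mirror image.

\subsection{Overview of proofs}

Everything follows from two facts about $z$. The first is that $pz\le1$, with equality under fixation. The reason is that a void block is what separates two consecutive surviving blockades. The second comes from appending a left particle to a void block. The new particle either crosses the block or hits a blockade that a right particle was going to hit. This gives $\ell z=\cev q+z\,p\,\vec q\,\cev q\,\cev\alpha$.

The inequality $pz\le 1$ then yields the upper bound in Theorem~\ref{thm:bounds}, and the equality $pz=1$ yields the lower bound. We need no superadditivity or random walk, and Theorems~\ref{thm:F} and~\ref{thm:bounds} use neither continuity nor the quantities $\vec\beta,\cev\beta$. The only outside tool is the ergodicity of i.i.d.\ sequences.

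Several ingredients have precedents. Passages and the renewal at surviving blockades occur in the skyline decomposition of \cite[Proposition 4]{HST} and \cite[Definition 1]{HT}. The recursions for the symmetric model in those papers also compare a configuration with and without an end particle. Complete annihilation of finite systems is studied for the bullet problem in \cite{BM}. Summing over a three-part configuration by centering it at its blockade, as we do in \eqref{eq:centre}, is the mass transport step of \cite[Proposition 7]{JL}, which replaced the reversal argument of \cite{Has,HST}. Under fixation, the equations \eqref{eq:main} below already appear in the proof of \cite[Proposition 8]{JL}. What we add is their derivation through $z$, which is direct and remains valid under fluctuation.

\subsection{Organization}

Section~\ref{sec:void} establishes the two facts about $z$ and proves Theorem~\ref{thm:F}. Section~\ref{sec:bounds} proves Theorem~\ref{thm:bounds}, and Section~\ref{sec:cont} proves Theorem~\ref{thm:cont}.

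\section{Void blocks and proof of Theorem \ref{thm:F}}\label{sec:void}

All three theorems are deduced from the following lemma.

\begin{lemma}\label{lem:main}
The number $\rho=1/z$ satisfies $\rho\ge p$, with equality if $\theta>0$, and
\begin{equation}\label{eq:main}
\ell=\cev q\,(\rho+p\,\cev\alpha\,\vec q\,),\qquad
r=\vec q\,(\rho+p\,\vec\alpha\,\cev q\,).
\end{equation}
\end{lemma}

\begin{prop}\label{prop:z}
We have $pz\le1$, with equality if $\theta>0$.
\end{prop}

\begin{proof}
Let $u_n$ be the probability that no left particle survives in $\BA[1,n]$, with $u_0=1$. Then $u_n\ge p^n>0$, and $u_n$ is nonincreasing by (P3). For $1\le k\le n$, consider the event that $[1,k-1]$ is void, $\bullet_k$ is a blockade, and no left particle survives in $\BA[k+1,n]$. On this event the three groups never meet, by (P2). So $\BA[1,n]$ has no surviving left particle, and its leftmost survivor is $\bullet_k$. The events are therefore disjoint, and
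\[
u_n\ \ge\ \sum_{k=1}^n z_{k-1}\,p\,u_{n-k}\ \ge\ u_n\,p\sum_{k=1}^n z_{k-1}.
\]
Dividing by $u_n$ and letting $n\to\infty$ gives $pz\le1$.

Now let $\theta>0$. In the full process, $\bullet_0$ and $\bullet_k$ are consecutive surviving blockades exactly when both are blockades, $[1,k-1]$ is void, no right particle survives in $\BA(-\infty,-1]$, and no left particle survives in $\BA[k+1,\infty)$. This has probability $p^2z_{k-1}\theta$. By ergodicity there is almost surely a surviving blockade of positive index. Summing over $k\ge1$ thus gives the probability that $\bullet_0$ is a surviving blockade. That is, $p^2z\theta=p\theta$.
\end{proof}

\begin{prop}\label{prop:append}
We have $\ell z=\cev q+z\,p\,\vec q\,\cev q\,\cev\alpha$.
\end{prop}

\begin{proof}
We first express $\cev q$ and $\cev\alpha$ in terms of passages. By (P2) and (P3), $\bullet_k$ reaches the origin in $\BA[1,\infty)$ exactly when it is a left particle that survives in $\BA[1,k]$. In that case $[1,k-1]$ evolves as if alone, and its only possible survivors are left particles, since $\bullet_k$ would hit any other. Hence
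\begin{equation}\label{eq:first}
\bullet_k\text{ is the first to reach the origin in }\BA[1,\infty)
\iff [1,k]\text{ is a left passage},
\end{equation}
and then $\cev\tau=x_k/v$. For $i<j<k$, call $(i,j,k)$ an \emph{interception} if $[i,j-1]$ is a right passage, $\bullet_j$ is a blockade, $[j+1,k]$ is a left passage, and $(x_k-x_j)/v\le x_j-x_i$. By \eqref{eq:first} and its mirror image,
\begin{equation}\label{eq:centre}
\sum_{a,b\ge1}\P\big((-a,0,b)\text{ is an interception}\big)
=p\,\P(\cev\tau\le\vec\tau<\infty)=p\,\vec q\,\cev q\,\cev\alpha .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\fill[gray!35] (0,0)--(0.8,0.8)--(1.6,0)--cycle;
\fill[gray!35] (2.8,0)--(3.9,1.1)--(5,0)--cycle;
\fill[gray!35] (5.9,0)--(6.6,0.7)--(7.3,0)--cycle;
\draw (-0.3,0)--(8.5,0);
\draw[thick] (2,0)--(5.5,3.5)--(5.5,0);
\draw[thick,dashed] (8,0)--(5.5,2.5);
\foreach \x/\t in {2/i,5.5/j,8/{n+1}} {\fill (\x,0) circle (2pt); \node[below] at (\x,0) {$x_{\t}$};}
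\end{tikzpicture}
\caption{The event $B_{ij}$, with time running upward and void blocks shaded. Without the dashed particle, $[1,n]$ is void.}
\label{fig:B}
\end{figure}

Fix $n\ge0$, and let $E$ be the event that $[1,n]$ is void and $\bullet_{n+1}$ is a left particle. We claim that $E$ is the disjoint union of the events
\begin{align*}
A&=\{[1,n+1]\text{ is a left passage}\},\\
B_{ij}&=\{[1,i-1]\text{ is void and }(i,j,n+1)\text{ is an interception}\},\qquad 1\le i<j\le n
\end{align*}
(see Figure~\ref{fig:B}). By definition, $A$ is the part of $E$ on which $\bullet_{n+1}$ survives in $\BA[1,n+1]$.

Suppose $B_{ij}$ occurs. In $\BA[1,n]$ the void blocks $[1,i-1]$, $[i+1,j-1]$ and $[j+1,n]$ die out undisturbed, and $\bullet_i$ annihilates $\bullet_j$. So $E$ occurs. In $\BA[1,n+1]$ the particle $\bullet_{n+1}$ reaches $x_j$ no later than $\bullet_i$, so it hits $\bullet_j$. Thus $A$ fails, and the configuration determines first $j$ and then $i$. This proves that the events are disjoint and contained in $E$.

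Conversely, suppose that $E$ occurs and that $\bullet_{n+1}$ is annihilated in $\BA[1,n+1]$ at time $T$. Before $T$, the other particles move as in $\BA[1,n]$. Let $\bullet_j$ be the rightmost of them that is not annihilated before $T$. Then $\bullet_{n+1}$ hits $\bullet_j$, so $\bullet_j$ is not a left particle. Nor is it a right particle: with nothing remaining ahead of it, it would survive in $\BA[1,n]$. So $\bullet_j$ is a blockade. In the void block $[1,n]$ it is annihilated at some time $T'\ge T$, necessarily by a right particle $\bullet_i$ alone.

Until time $T'$, the particles $\bullet_i$ and $\bullet_j$ separate the blocks $[1,i-1]$, $[i+1,j-1]$ and $[j+1,n]$ in $\BA[1,n]$. The second of these dies out before $T'$, and the third before $T$. The first therefore never meets another particle, and it dies out because $[1,n]$ is void. So all three are void. Since $\bullet_i$ and $\bullet_{n+1}$ reach $x_j$ at times $T'$ and $T\le T'$, the triple $(i,j,n+1)$ is an interception. This proves the claim.

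Taking probabilities, with $m=i-1$, $a=j-i$ and $b=n+1-j$, we get
\[
\ell z_n=\P([1,n+1]\text{ is a left passage})
+\sum_{\substack{m\ge0,\ a,b\ge1\\ m+a+b=n}} z_m\,\P\big((-a,0,b)\text{ is an interception}\big).
\]
Sum over $n\ge0$ and apply \eqref{eq:first} and \eqref{eq:centre}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Proposition~\ref{prop:z} gives the statements about $\rho$ and shows that $z$ is finite. Divide Proposition~\ref{prop:append} and its mirror image by $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Write the first fraction in \eqref{eq:F} as $N/D$. Since $2+\hat\alpha=1+\vec\alpha+\cev\alpha$, we have $N=\lambda(1+\cev\alpha)-(1-\lambda)\vec\alpha$ and $D=N+1+\cev\alpha\ge2\lambda>0$. Substituting \eqref{eq:main} gives
\begin{align*}
pD-N&=(1+\cev\alpha)(p-r)+\vec\alpha\,\ell\\
&=p\,(1-\vec q\,)(1+\cev\alpha+\vec\alpha\,\cev q\,)-(\rho-p)\big((1+\cev\alpha)\,\vec q-\vec\alpha\,\cev q\,\big).
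\end{align*}
If $\theta>0$, then $\rho=p$ and $\vec q<1$, so $p>N/D$. The mirror image shows that $p$ also exceeds the second fraction, and so $p>F$.

If $\theta=0$, we may assume $\vec q=1$, the case $\cev q=1$ being the mirror image. Then $pD-N=-(\rho-p)(1+\cev\alpha-\vec\alpha\,\cev q\,)\le0$, and so $p\le F$.
\end{proof}

\begin{remark}
In the symmetric case with atomless $\mu$ we have $\vec\alpha=\cev\alpha=1/2$, so $F=1/4$. Thus $\theta>0$ exactly when $p>1/4$, and then \eqref{eq:main} gives $\vec q=\cev q=p^{-1/2}-1$. This is \cite[Theorem 1]{HST} for atomless spacings, obtained without a regularity argument.
\end{remark}

\begin{remark}\label{rem:misprint}
In the arXiv text of \cite[Theorem 1]{JL}, the second denominator of \eqref{eq:F} is printed with $\cev\alpha-\vec\alpha$ in place of $\vec\alpha-\cev\alpha$. The proof given there, and the use made of the theorem, correspond to \eqref{eq:F}. The printed variant cannot hold. Take $\lambda=1/2$ and $p=3/5$, so that $\theta>0$ by Theorem~\ref{thm:bounds}. At most half of the particles in a passage are blockades, so
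\[
r\ell\,\cev\alpha\le\P(\cev\tau\le\vec\tau<\infty)\le\sum_{k\ge1}\P\big([-k,-1]\text{ has at most }k/2\text{ blockades},\ x_1\le v|x_{-k}|\big).
\]
As $v\to0$ this tends to $0$ by dominated convergence. Then $\cev\alpha,\hat\alpha\to0$ and $\vec\alpha\to1$, so the printed fraction tends to $1>p$.
\end{remark}

\section{Universal bounds and proof of Theorem \ref{thm:bounds}}\label{sec:bounds}

We use only Lemma~\ref{lem:main}.

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Since $\rho\ge p$, equation \eqref{eq:main} gives $\cev q\le\ell/p$ and $\vec q\le r/p$. Hence $\theta>0$ whenever $p>\max(\ell,r)$. This condition is equivalent to $p>\max\big(\frac{1-\lambda}{2-\lambda},\frac{\lambda}{1+\lambda}\big)$, which proves the upper bound.

For the lower bounds, suppose $\theta>0$. Then $\rho=p$ and $\vec q,\cev q<1$. Adding the two equations in \eqref{eq:main} gives
\[
1-p=p\big(\vec q+\cev q+(1+\hat\alpha)\,\vec q\,\cev q\,\big)<p\,(3+\hat\alpha).
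\]
Thus $p>1/(4+\hat\alpha)$. This is at least $1/5$, and equals $1/4$ when $\mu$ is atomless. Subtracting the equations instead gives
\[
r-\ell=p\,\vec q-p\,\cev q\,\big(1-(\vec\alpha-\cev\alpha)\,\vec q\,\big)\le p\,\vec q<p .
\]
As $r+\ell+p=1$, this says that $r<1/2$, that is, $p>\frac{2\lambda-1}{2\lambda}$. The mirror image is $p>\frac{1-2\lambda}{2-2\lambda}$.
\end{proof}

\section{Continuity and proof of Theorem \ref{thm:cont}}\label{sec:cont}

Fix $\mu$ and $v$. As in \cite[Section 4]{JL}, we begin with lower semicontinuity. Lemma~\ref{lem:main} then takes the place of the variational formula for $\theta$ used there. Put
\[
\vec s=\P(\vec\tau<\cev\tau),\qquad \cev s=\P(\cev\tau<\vec\tau),\qquad
\hat s=\P(\vec\tau=\cev\tau<\infty)=\vec q\,\cev q\,\hat\alpha .
\]

\begin{prop}\label{prop:lsc}
The functions $\vec q$, $\cev q$, $\vec q\,\cev q\,\vec\alpha$, $\vec q\,\cev q\,\cev\alpha$, $\vec s$, $\cev s$ and $\hat s$ are lower semicontinuous in $(p,\lambda)$.
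\end{prop}

\begin{proof}
An event determined by the velocities and positions of a fixed finite set of particles has a probability that is polynomial in $(p,\lambda)$. A countable disjoint union of such events therefore has a lower semicontinuous probability. By \eqref{eq:first} and its mirror image, splitting according to the indices of the first visitors handles all the functions except $\vec s$ and $\cev s$. The event $\{\vec\tau<\cev\tau\}$ is almost surely the disjoint union, over $k,m\ge1$, of the events that $[-k,-1]$ is a right passage, $m$ is the least index with $x_m>v|x_{-k}|$, and no left particle survives in $\BA[1,m-1]$. The case of $\cev s$ is the mirror image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
We use the following observation twice. Suppose that finitely many lower semicontinuous functions have a sum bounded above by a continuous function $h$, with equality at a point $w$. Then each is continuous at $w$. Indeed, each is bounded above by $h$ minus the others, and this bound is upper semicontinuous and attained at $w$.

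By Lemma~\ref{lem:main}, $\cev q+\vec q\,\cev q\,\cev\alpha\le\ell/p$ everywhere, with equality where $\theta>0$. So $\cev q$ and $\vec q\,\cev q\,\cev\alpha$ are continuous at such points, as are their mirror images. The same then holds for $\vec\alpha$, $\cev\alpha$, $\hat\alpha$ and $\theta$. Moreover $\theta=(1-\vec q\,)(1-\cev q\,)$ is nonnegative and upper semicontinuous, so it is continuous at its zeros as well.

Next, $\vec s+\cev s+\hat s=1-\theta$. By the observation, $\vec s$, $\cev s$ and $\hat s$ are continuous everywhere.

For $\vec\beta$ and $\cev\beta$ we follow the counting in \cite[Proposition 19]{JL}. In the full process, a right particle either survives, or dies with a blockade alone, or dies in a collision that involves a left particle. By shift invariance, the probability that $\bullet_0$ is a right particle that dies with a blockade alone is
\[
\sum_{k\ge1}\P(\bullet_{-k}\text{ is a right particle that dies with the blockade }\bullet_0\text{ alone})=p\,\vec s .
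\]
The same re-indexing shows that the probability $c$ that $\bullet_0$ is a right particle that meets a left particle is also the probability that $\bullet_0$ is a left particle that meets a right particle. Hence
\[
r=\vec\beta+p\,\vec s+c,\qquad \ell=\cev\beta+p\,\cev s+c,
\]
and $\vec\beta-\cev\beta$ is continuous. Finally, $\vec\beta\,\cev\beta=0$. Otherwise ergodicity would give a surviving right particle to the left of a surviving left particle, and the two would meet. So $\vec\beta$ and $\cev\beta$ are the positive and negative parts of a continuous function.
\end{proof}

\end{document}
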